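\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\Ball}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\La}{\Lambda}
\newcommand{\sg}{\sigma}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Law}{\operatorname{Law}}

\title{A Short Proof of Well-Posedness and the Strong Feller Property for
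Stochastic Damping Hamiltonian Systems with State-Dependent Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xi, Zhu and Wu proved that a stochastic damping Hamiltonian system with
countably many regimes and measurable switching rates has a unique weak
solution, and that this solution is strong Feller. This note gives a short
self-contained proof under weaker hypotheses. The strong Feller property comes
from one explicit coupling, run for a short time, which deals with the
degenerate noise, the rough force and the switching together. It uses no
hypoellipticity, transition densities or resolvents, and it shows that the
transition probabilities are locally H\"older continuous in total variation.
Exponential ergodicity under a drift condition is recovered as a consequence.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 60J60, 60J27, 60H10.
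\end{abstract}

\section{Introduction}

Let $Z_t=(X_t,Y_t)\in\R^d\times\R^d$ be the position and velocity of a particle
whose environment $\La_t$ takes values in $\Sp=\{1,2,\dots\}$. The motion obeys
\begin{equation}\label{system}
\begin{cases}
\dd X_t=Y_t\,\dd t,\\
\dd Y_t=-\bigl[c(Z_t,\La_t)Y_t+\nabla_xV(X_t,\La_t)\bigr]\dd t
        +\sg(Z_t,\La_t)\,\dd B_t,
\end{cases}
\end{equation}
with damping matrix $c$, potential $V$ and a $d$-dimensional Brownian motion
$B$, while
\begin{equation}\label{rates}
\La\text{ jumps from }k\text{ to }l\ne k\text{ at rate }q_{kl}(Z_t).
\end{equation}
The noise acts on the velocity alone, the force need not be locally Lipschitz,
and the rates need not be continuous. Xi, Zhu and Wu
\cite[Theorems 4.3 and 5.5]{XZW} showed that \eqref{system}--\eqref{rates}
nevertheless defines a unique Markov process, and that this process is strong
Feller. We give a simpler proof of both statements.

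The proof in \cite{XZW} starts from Wu's results \cite{Wu} for a single regime.
There the strong Feller property rests on the hypoellipticity of the force-free
equation, Girsanov's theorem, and the theorems of Dunford--Pettis and Egorov.
The switching process is then built in two stages, through an auxiliary Markov
chain and a change of measure. The strong Feller property is carried over to it
by killed processes and series for the resolvent and the transition function.
This last transfer is also studied in \cite{Shao,XYZ,XZZ}, and Zhang
\cite{Zhang} obtains it quickly, for strong solutions, by conditioning on a
Poisson clock. All these transfer arguments require the strong Feller property
of each regime as an input. For one regime, the parametrix method is another
source of regularity \cite{CMPZ}. Cheng \cite{Cheng} proves ergodicity without
such an input, for smooth coefficients and continuous rates.

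Our argument for the strong Feller property has no separate one-regime step.
During a short time $s$, the process started from $(z,k)$ is unlikely to switch
or to travel far. We let a second particle start from $z'$ and catch the first
at time $s$ by means of a linear feedback. Girsanov's theorem removes the force
and the feedback together, at a cost of order
\[
s^{1/2}+s^{-3/2}|z-z'|
\]
in total variation. Choosing $s=|z-z'|^{1/2}$ finishes the proof. The only
computation is that, in suitable coordinates, the drift of the difference
between the particles is a rotation (Lemma \ref{lem-chase}). For well-posedness
(Theorem \ref{thm-wp}), we construct the process directly from a Poisson clock,
and we identify the law of any solution up to its first switch by one bounded
martingale. These proofs use only textbook stochastic calculus and no result of
\cite{XZW} or \cite{Wu}. Section \ref{sec-erg}, which they do not depend on,
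recovers the exponential ergodicity theorem of \cite{XZW}. We do not revisit the
explicit Lyapunov functions or the large deviations in that paper.

The individual devices have precedents. Coupling by change of measure with a
drift that blows up at the terminal time was introduced for elliptic
multiplicative noise by Wang \cite{Wang}. Kinetic equations with additive noise
were coupled by Guillin and Wang \cite{GW}, and by Altschuler, Chewi and Zhang
\cite{ACZ} with a position--velocity feedback of the type used here. Deducing
the strong Feller property from a short-time comparison is familiar from
Feynman--Kac semigroups \cite{CZ}, and is done for killed processes in
\cite[Lemma 5.1]{XZW}. The Poisson construction goes back to Skorokhod
\cite{Sk}; for adding and removing jumps in general, see \cite{Bass} and
\cite[Section 4.10]{EK}. What this note contributes is the coupling computation
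for multiplicative noise and its direct application to the switching system.

We close the introduction with some notation. Put $z=(x,y)$ and
$b(z,k)=-c(z,k)y-\nabla_xV(x,k)$, and give $\Sp$ the discrete topology. The
space $\Omega=C([0,\infty),\R^{2d})\times D([0,\infty),\Sp)$ carries the
coordinate process $(Z,\La)$ and its filtration $\{\F_t\}$. We write
$\Ball_R=\{|z|\le R\}$ and
\[
\rho_R=\inf\{t:|Z_t|\ge R\},\qquad \tau=\inf\{t:\La_t\ne\La_0\}.
\]
Matrices have the Hilbert--Schmidt norm, signed measures have the norm
$\|\nu\|=\sup_{|f|\le1}|\nu(f)|$, and the constant $C$ may change from line to
line.

\section{Preliminary results}

The generator of \eqref{system}--\eqref{rates} is
\[
\A f(z,k)=\LL_kf(\cdot,k)(z)+\sum_{l\ne k}q_{kl}(z)\bigl(f(z,l)-f(z,k)\bigr),
\]
where
\[
\LL_kg=\langle y,\nabla_xg\rangle+\langle b(\cdot,k),\nabla_yg\rangle
+\tfrac12\operatorname{tr}\bigl(\sg\sg^T(\cdot,k)\nabla_y^2g\bigr).
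\]
Let $\D$ be the linear span of the functions $g(z)\one_{\{l\}}(k)$ with
$g\in C_c^\infty(\R^{2d})$ and $l\in\Sp$.

\begin{Definition}\label{def}
A probability measure on $\Omega$ is a \emph{martingale solution}, or weak
solution of \eqref{system}--\eqref{rates}, starting from $(z,k)$ if
$(Z_0,\La_0)=(z,k)$ almost surely and
\[
M^f_t=f(Z_t,\La_t)-f(Z_0,\La_0)-\int_0^t\A f(Z_s,\La_s)\,\dd s
\]
is a martingale for every $f\in\D$.
\end{Definition}

The following hypotheses are in force from now on.

\begin{Assumption}\label{ass}
There is $H>0$ such that, for every $k\in\Sp$:
\begin{itemize}
\item[(i)] $V(\cdot,k)$ is $C^1$ and bounded below;
\item[(ii)] $c(\cdot,k)$ is Borel and locally bounded, and
$\langle c(z,k)y,y\rangle\ge-C_k|y|^2$ for some constant $C_k$;
\item[(iii)] $\sg(\cdot,k)$ is bounded, locally Lipschitz and everywhere
invertible;
\item[(iv)] the rates $q_{kl}\ge0$, $l\ne k$, are Borel, and
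$q_k:=\sum_{l\ne k}q_{kl}\le H$.
\end{itemize}
\end{Assumption}

\begin{Remark}
Assumption 2.2 of \cite{XZW} implies Assumption \ref{ass}. It has the same
condition (i). It takes $c$ continuous, bounded for bounded $x$, and with
positive definite symmetric part for large $|x|$, which gives (ii). It takes
$\sg$ smooth and symmetric with $0<\sg\le\hat\sg I$, which gives (iii). Finally
it requires $\sum_{l\ne k}\sup_zq_{kl}(z)\le H$, which gives (iv).
\end{Remark}

Freezing the regime at $k$ gives the \emph{frozen equation}
\begin{equation}\label{frozen}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=b(Z_t,k)\,\dd t+\sg(Z_t,k)\,\dd B_t .
\end{equation}
For a bounded, locally Lipschitz matrix function $\sg$ on $\R^{2d}$, the
\emph{free equation}
\begin{equation}\label{free}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=\sg(Z_t)\,\dd B_t
\end{equation}
has a pathwise unique global solution by It\^o's theorem. We denote its law by
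$\W^z$ and its transition function by $P^\sg(t,z,\cdot)$.

We use three standard facts about martingale problems.
\begin{itemize}
\item[(M1)] A continuous process is a weak solution of \eqref{frozen} if and
only if $g(Z_t)-\int_0^t\LL_kg(Z_s)\,\dd s$ is a martingale for all
$g\in C_c^\infty$ \cite[Theorem 21.7]{Ka}.
\item[(M2)] If \eqref{frozen} has exactly one solution law for each initial
point, this law is a Borel function of that point \cite[Theorem 21.10]{Ka}.
\item[(M3)] Under a martingale solution, let $\zeta$ be a stopping time. Almost
surely on $\{\zeta<\infty\}$, the conditional law of
$(Z_{\zeta+\cdot},\La_{\zeta+\cdot})$ given $\F_\zeta$ is a martingale solution
starting from $(Z_\zeta,\La_\zeta)$. This is optional sampling, applied to a
countable dense set of test functions; see \cite[Theorem 1.2.10]{SV}.
\end{itemize}

The first lemma is known from \cite{Wu}, and its proof is the usual energy
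argument.

\begin{Lemma}\label{lem-frozen}
For every $(z,k)$, equation \eqref{frozen} has a global weak solution starting
from $z$. On each interval $[0,T]$ its law $\bP^z_k$ is unique, and is
equivalent to the law $\W^z$ associated with $\sg(\cdot,k)$.
\end{Lemma}

\begin{proof}
Omit $k$ from the notation. Under $\W^z$ the process $B=\int\sg^{-1}(Z)\,\dd Y$
is a Brownian motion. Let $D>0$ be the stochastic exponential of
$\int\langle\sg^{-1}b(Z),\dd B\rangle$, and take $R>|z|$. The integrand is
bounded up to $\rho_R$, so $\Q_R=D_{T\wedge\rho_R}\W^z$ is a probability measure
under which $Z$ solves \eqref{frozen} up to $T\wedge\rho_R$.

Put $G(z)=1+\frac12|z|^2+V(x)-\inf V$. Since $X$ has $C^1$ paths, It\^o's
formula applies to $G(Z_t)$, and the drift is
\[
\langle x,y\rangle-\langle c(z)y,y\rangle+\tfrac12|\sg(z)|^2\le CG(z).
\]
Gronwall's inequality gives $\Q_R(\rho_R\le T)\le2R^{-2}e^{CT}G(z)$. Hence
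$\int D_T\,\dd\W^z\ge\Q_R(\rho_R>T)\to1$ as $R\to\infty$. So $D$ is a
martingale, and the consistent measures $D_T\W^z$ define a global solution.

Conversely, take any solution on $[0,T]$. By Girsanov's theorem, the density
$1/D_{T\wedge\rho_R}$ turns it into a solution of \eqref{free} up to
$T\wedge\rho_R$. By uniqueness for \eqref{free}, its law agrees with $D_T\W^z$
on $\{\rho_R>T\}$. Let $R\to\infty$.
\end{proof}

The second lemma is the standard entropy bound for a Brownian motion with drift;
compare \cite[Proposition 1]{Lehec} and \cite[Theorem A.2]{BKS}.

\begin{Lemma}\label{lem-pinsker}
Let $\sg$ be as in \eqref{free} and let $v$ be progressive with
$\E\int_0^s|v_t|^2\dd t<\infty$. If $Z'_0=z'$, $\dd X'_t=Y'_t\,\dd t$ and
$\dd Y'_t=\sg(Z'_t)(\dd B_t+v_t\,\dd t)$ on $[0,s]$, then
\[
\|\Law(Z'_s)-P^\sg(s,z',\cdot)\|\le\Bigl(\E\int_0^s|v_t|^2\,\dd t\Bigr)^{1/2}.
\]
\end{Lemma}

\begin{proof}
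Let $\zeta_n=s\wedge\inf\{t:\int_0^t|v|^2\ge n\}$, and let $\Q\sim\bP$ be the
Girsanov measure under which $B+\int_0^{\cdot\wedge\zeta_n}v$ is a Brownian
motion. The solution of \eqref{free} from $z'$ driven by this process equals
$Z'$ up to $\zeta_n$. So the left side is at most
$\|\bP-\Q\|+2\bP(\zeta_n<s)$. By Pinsker's inequality,
\[
\|\bP-\Q\|^2\le2\,\E\log\frac{\dd\bP}{\dd\Q}=\E\int_0^{\zeta_n}|v_t|^2\,\dd t .
\]
Let $n\to\infty$.
\end{proof}

\section{State-dependent switching: existence and uniqueness}

We first compute the law of an arbitrary solution up to its first switch.

\begin{Lemma}\label{lem-first}
Let $\bP$ be a martingale solution starting from $(z,k)$, and put
$K_t=\int_0^tq_k(Z_s)\,\dd s$. For $t\ge0$, $l\ne k$ and any nonnegative Borel
functional $F_t=F(t,Z_{\cdot\wedge t})$,
\begin{align}
\E[F_t;\,t<\tau]&=\E^z_k\bigl[F_te^{-K_t}\bigr],\label{before}\\
\E[F_\tau;\,\tau<\infty,\ \La_\tau=l]
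&=\int_0^\infty\E^z_k\bigl[F_t\,q_{kl}(Z_t)e^{-K_t}\bigr]\dd t.\label{at}
\end{align}
\end{Lemma}

\begin{proof}
Besides $f=g\one_{\{l\}}$ with $g\in C_c^\infty$, we may use $f=\one_{\{l\}}$ as
a test function. Indeed, take $g=1$ near $\Ball_R$, stop at $\rho_R$, and let
$R\to\infty$ by bounded convergence.

Let $g\in C_c^\infty$ or $g=1$. Stopping $M^f$ at $\tau$, with
$f=g\one_{\{k\}}$, shows that
\[
g(Z_t)\one_{\{t<\tau\}}-\int_0^t\one_{\{s<\tau\}}(\LL_kg-q_kg)(Z_s)\,\dd s
\]
is a martingale. Put $N_t=e^{K_t}\one_{\{t<\tau\}}\le e^{Ht}$. Integration by
parts shows that $N_tg(Z_t)-\int_0^tN_s\LL_kg(Z_s)\,\dd s$ is a martingale. The
case $g=1$ says that $N$ is a martingale with $N_0=1$. Consequently
\[
N_t\Bigl(g(Z_t)-\int_0^t\LL_kg(Z_s)\,\dd s\Bigr)
\]
is a martingale too. By (M1) and Lemma \ref{lem-frozen}, the law of $Z$ on
$[0,T]$ under $N_T\bP$ is $\bP^z_k$. This is \eqref{before}.

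Stopping $M^f$ at $\tau$, with $f=\one_{\{l\}}$, gives the martingale
\[
\one_{\{\tau\le t,\ \La_\tau=l\}}-\int_0^t\one_{\{s<\tau\}}q_{kl}(Z_s)\,\dd s.
\]
We may assume $F$ bounded, and it is predictable because $Z$ is continuous.
Integrating $F$ against this martingale and using \eqref{before} gives
\eqref{at}.
\end{proof}

\begin{Theorem}\label{thm-wp}
Under Assumption \ref{ass}, there is exactly one martingale solution
$\bP^{(z,k)}$ starting from each $(z,k)\in\R^{2d}\times\Sp$. These measures form
a strong Markov family.
\end{Theorem}

\begin{proof}
\emph{Existence.} Lay intervals of lengths $q_{kl}(z)$, $l\ne k$, end to end in
$[0,H)$. Let $\Gamma(z,k,u)=l$ if $u$ lies in the interval with index $l$, and
$\Gamma(z,k,u)=k$ if it lies in none. Let $\mathfrak p$ be a Poisson random
measure on $(0,\infty)\times[0,H)$ with Lebesgue intensity. Write its atoms as
$(T_n,U_n)$, with $0=T_0<T_1<T_2<\dots\to\infty$.

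Given $\mathfrak p$, construct $(Z,\La)$ from $(z,k)$ as follows. On
$[T_n,T_{n+1})$ keep $\La$ constant and run $Z$ according to the frozen law in
that regime, started from $Z_{T_n}$. Then set
$\La_{T_{n+1}}=\Gamma(Z_{T_{n+1}},\La_{T_n},U_{n+1})$. By (M2) this is well
defined, and the resulting law is Borel in $(z,k)$.

Given $\mathfrak p$, we have joined frozen solutions at deterministic times. So
\eqref{system} holds with the Brownian motion
$B=\int\sg^{-1}(Z,\La)(\dd Y-b(Z,\La)\,\dd t)$. The conditional law of the path
up to time $t$ involves only the atoms up to time $t$. Hence, in the filtration
generated by $(Z,\La,\mathfrak p)$, the measure $\mathfrak p$ is still Poisson
and $B$ is still Brownian. It\^o's formula gives
\begin{equation}\label{ito}
\begin{aligned}
M^f_t={}&\int_0^t\bigl\langle\nabla_yf(Z_s,\La_s),\sg(Z_s,\La_s)\,\dd B_s\bigr\rangle\\
&+\int_0^t\!\!\int_0^H\bigl[f(Z_s,\Gamma(Z_s,\La_{s-},u))-f(Z_s,\La_{s-})\bigr]
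\bigl(\mathfrak p(\dd s,\dd u)-\dd s\,\dd u\bigr),
\end{aligned}
\end{equation}
which is a martingale for $f\in\D$.

\emph{Uniqueness.} Formula \eqref{at} determines the law of the process stopped
at $\tau$ on $\{\tau<\infty\}$. Letting $t\to\infty$ in \eqref{before}
determines it on $\{\tau=\infty\}$. By (M3) and induction, the law is determined
up to the $n$th switch, for every $n$. A path in $D([0,\infty),\Sp)$ switches
finitely often on bounded intervals, so the solution is unique. Uniqueness and
(M3) give the strong Markov property.
\end{proof}

\begin{Remark}\label{rem-test}
The test functions in \cite{XZW} may involve infinitely many regimes. Uniqueness
for $\D$ implies uniqueness for any larger class. As for existence, \eqref{ito}
shows that $M^f$ is a local martingale whenever $f$ is $C^2$ in $z$ and
$\sum_{l\ne k}q_{kl}(z)|f(z,l)|$ is locally bounded, in particular for bounded
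such $f$. It is a true martingale when $f$ and $\A f$ are bounded. Some
restriction of this kind is implicit in \cite{XZW}, since otherwise $M^f_t$ need
not be integrable.
\end{Remark}

\section{Strong Feller property}

The next lemma compares a particle subject to any bounded force with a free
particle started at another point.

\begin{Lemma}\label{lem-chase}
Let $\sg$ be a Lipschitz matrix function on $\R^{2d}$ with $\sg$ and $\sg^{-1}$
bounded. Let $h$ be a bounded progressive process, and let
\begin{equation}\label{forced}
\dd X_t=Y_t\,\dd t,\qquad\dd Y_t=h_t\,\dd t+\sg(Z_t)\,\dd B_t,\qquad Z_0=z.
\end{equation}
Then for all $z'\in\R^{2d}$ and $0<s\le1$,
\[
\|\Law(Z_s)-P^\sg(s,z',\cdot)\|\le C\bigl(s^{1/2}+s^{-3/2}|z-z'|\bigr),
\]
where $C$ depends only on the bounds for $h$, $\sg$, $\sg^{-1}$ and on the
Lipschitz constant.
\end{Lemma}

\begin{proof}
Write $r=s-t$ for the remaining time. For $t<s$, let $Z'$ solve
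\[
\dd X'_t=Y'_t\,\dd t,\qquad
\dd Y'_t=(h_t+u_t)\,\dd t+\sg(Z'_t)\,\dd B_t,\qquad Z'_0=z',
\]
with the feedback
\[
u_t=3\eta_t-\xi_t,\qquad\text{where}\quad
\xi_t=\frac{X_t-X'_t}{r^2},\quad \eta_t=\frac{Y_t-Y'_t}{r}+2\xi_t .
\]
The coefficients are Lipschitz on compact subintervals of $[0,s)$, so $Z'$
exists and is square integrable there. Since $\dd r=-\dd t$, we find
$\dd\xi=r^{-1}\eta\,\dd t$ and
\begin{align*}
\dd\eta&=r^{-1}\bigl[-u+(\eta-2\xi)+2\eta\bigr]\dd t
+r^{-1}\bigl(\sg(Z)-\sg(Z')\bigr)\dd B\\
&=-r^{-1}\xi\,\dd t+r^{-1}\bigl(\sg(Z)-\sg(Z')\bigr)\dd B .
\end{align*}
The drift of $(\xi,\eta)$ is thus a rotation, and it does not contribute to
$\varphi=|\xi|^2+|\eta|^2$. Also $Z-Z'=(r^2\xi,\,r(\eta-2\xi))$, so
$|Z-Z'|^2\le6r^2\varphi$. It\^o's formula yields
\[
\frac{\dd}{\dd t}\E\varphi_t=r^{-2}\,\E|\sg(Z_t)-\sg(Z'_t)|^2\le C\,\E\varphi_t .
\]
Therefore $\E\varphi_t\le C\varphi_0\le Cs^{-4}|z-z'|^2$ for all $t<s$. As
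$|u|^2\le10\varphi$, it follows that
\[
\E\int_0^s|u_t|^2\,\dd t\le Cs^{-3}|z-z'|^2,\qquad
\lim_{t\uparrow s}\E|Z_t-Z'_t|^2=0.
\]
By the first relation and the boundedness of $h$ and $\sg$, the process $Z'$
extends continuously to $t=s$. By the second, $Z'_s=Z_s$ almost surely. Now
apply Lemma \ref{lem-pinsker} with $v=\sg(Z')^{-1}(h+u)$.
\end{proof}

Let $P(t,(z,k),\cdot)$ be the transition function of the process in Theorem
\ref{thm-wp}.

\begin{Theorem}\label{thm-sf}
Under Assumption \ref{ass}, the process $(Z,\La)$ is strong Feller. More
precisely, for each $k\in\Sp$ and $R>0$ there is a constant $C$ such that
\begin{equation}\label{holder}
\|P(t,(z,k),\cdot)-P(t,(z',k),\cdot)\|\le C|z-z'|^{1/4}
\end{equation}
whenever $t>0$, $z,z'\in\Ball_R$ and $|z-z'|\le(t\wedge1)^2$.
\end{Theorem}

\begin{proof}
Start the process constructed in Theorem \ref{thm-wp} from $(z,k)$, and put
$\zeta=\tau\wedge\rho_{R+1}$. Let $\Pi$ be the nearest-point projection onto
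$\Ball_{R+1}$. The coefficients
\[
\bar\sg=\sg(\Pi(\cdot),k),\qquad h_t=b(Z_t,k)\one_{\{t<\zeta\}}
\]
satisfy the hypotheses of Lemma \ref{lem-chase}, with bounds depending only on
$k$ and $R$. Let $\bar Z$ solve \eqref{forced} with these coefficients and the
same $B$. By pathwise uniqueness, $(Z_s,\La_s)=(\bar Z_s,k)$ on $\{s<\zeta\}$.

If $\zeta\le s$, then either $T_1\le s$ or $|Z_{s\wedge\zeta}-z|\ge1$. The
coefficients are bounded before $\zeta$, so for $s\le1$,
\[
\bP(\zeta\le s)\le Hs+\E|Z_{s\wedge\zeta}-z|\le Cs^{1/2}.
\]
Together with Lemma \ref{lem-chase}, this gives
\[
\|P(s,(z,k),\cdot)-P^{\bar\sg}(s,z',\cdot)\otimes\delta_k\|
\le C\bigl(s^{1/2}+s^{-3/2}|z-z'|\bigr).
\]
The same estimate holds with $z'$ in place of $z$. Markov kernels contract total
variation, so for $0<s\le t\wedge1$,
\begin{align*}
\|P(t,(z,k),\cdot)-P(t,(z',k),\cdot)\|
&\le\|P(s,(z,k),\cdot)-P(s,(z',k),\cdot)\|\\
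&\le C\bigl(s^{1/2}+s^{-3/2}|z-z'|\bigr).
\end{align*}
For $z\ne z'$, the choice $s=|z-z'|^{1/2}$ gives \eqref{holder}. Since $\Sp$ is
discrete, the semigroup maps bounded Borel functions to continuous functions at
every time $t>0$.
\end{proof}

\begin{Remark}
In this estimate the rates enter only through $\bP(\tau\le s)\le Hs$, and the
force only through its local bound. This explains why neither has to be
continuous.
\end{Remark}

\section{Exponential ergodicity}\label{sec-erg}

We finally recover \cite[Theorem 6.3]{XZW}. The following conditions are among
the hypotheses of that theorem.

\begin{Assumption}\label{ass-irr}
Each $\sg(\cdot,k)$ is smooth. Any two distinct regimes $k,l$ are joined by a
chain $k=k_0,\dots,k_n=l$, with $k_i\ne k_{i+1}$, such that every set
$\{q_{k_ik_{i+1}}>0\}$ has positive Lebesgue measure.
\end{Assumption}

\begin{Lemma}\label{lem-irr}
Under Assumptions \ref{ass} and \ref{ass-irr}, $P(t,(z,k),A\times\{l\})>0$ for
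all $t>0$, $z$, $k$, $l$ and all Borel sets $A$ of positive Lebesgue measure.
\end{Lemma}

\begin{proof}
We may assume $A\subset\Ball_R$. Fix $k$ and write $\sg=\sg(\cdot,k)$.

\emph{Step 1: for each small $t_1>0$ there is $w$ with $P^\sg(t_1,w,A)>0$.}
Cut $\sg$ off smoothly outside $\Ball_{R+2}$. The solution $\phi_t(w)$ of the
resulting free equation has a version continuous in $(t,w)$ and $C^1$ in $w$
\cite[Theorem 4.6.5]{Ku}. For small $t_1$, with positive probability,
$|\phi_t(w)-w|<1$ on $[0,t_1]\times\Ball_{R+1}$. On this event the paths from
$\Ball_{R+1}$ do not meet the cutoff, and
$\phi_{t_1}(\Ball_{R+1})\supset\Ball_R$ by Brouwer's fixed point theorem. A
$C^1$ map sends null sets to null sets, so
$\{w\in\Ball_{R+1}:\phi_{t_1}(w)\in A\}$ has positive measure. Fubini's theorem
gives the claim.

\emph{Step 2: $\bP^z_k(Z_t\in A)>0$ for all $z$ and $t>0$.}
By Theorem \ref{thm-sf} with zero force and zero rates, $P^\sg(t_1,\cdot,A)>0$
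on a ball of some radius $2\varepsilon$ about $w$. Let $\gamma$ be a cubic curve
such that $(\gamma,\dot\gamma)$ goes from $z$ to $w$ in time $t_2\le1$, and take
$R'>\max|(\gamma,\dot\gamma)|+2\varepsilon$. Girsanov's theorem gives a measure
equivalent to $\W^z$ on $[0,t_2]$ under which, up to $t_2\wedge\rho_{R'}$,
\[
Y_t-\dot\gamma_t=\int_0^t\sg(Z_s)\,\dd\widetilde B_s
\]
for a Brownian motion $\widetilde B$. By Doob's inequality, this integral has
norm less than $\varepsilon$ on $[0,t_2]$ with positive probability, for all
$t_2$ below a threshold independent of $z$. On that event $\rho_{R'}>t_2$ and
$|Z_{t_2}-w|<2\varepsilon$. Thus $P^\sg(t,\cdot,A)>0$ everywhere for
$t=t_1+t_2$, and hence for all larger $t$. Since $t_1+t_2$ can be arbitrarily
small, Lemma \ref{lem-frozen} gives the claim.

\emph{Step 3.} For $l=k$, the lemma follows from Step 2 and \eqref{before}. For
$l\ne k$, formula \eqref{at} and the strong Markov property give
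\[
P(t,(z,k),A\times\{l\})\ge e^{-Ht}\int_0^t
\E^z_k\bigl[q_{kk_1}(Z_s)\,P(t-s,(Z_s,k_1),A\times\{l\})\bigr]\dd s .
\]
The right side is positive by induction on the length of the chain and by Step 2
applied to $\{q_{kk_1}>0\}$.
\end{proof}

\begin{Theorem}\label{thm-erg}
Let Assumptions \ref{ass} and \ref{ass-irr} hold. Suppose that $W\ge0$ is $C^2$
in $z$, tends to infinity as $|z|+k\to\infty$, and satisfies
$\A W\le-\alpha W+\beta$ for some $\alpha,\beta>0$. Then there are a probability
measure $\pi$ and constants $C<\infty$ and $\theta<1$ such that, for all $t\ge0$
and $(z,k)$,
\begin{equation}\label{erg}
\sup_{|f|\le1+W}\bigl|\E^{(z,k)}f(Z_t,\La_t)-\pi(f)\bigr|
\le C\bigl(1+W(z,k)\bigr)\theta^t .
\end{equation}
\end{Theorem}

\begin{proof}
As in \cite{XZW}, we apply two general results of Meyn and Tweedie. First, if a
Feller chain is irreducible with respect to a measure whose support has nonempty
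interior, then all compact sets are petite \cite[Theorem 3.4]{MT1}. By Theorem
\ref{thm-sf} and Lemma \ref{lem-irr}, this applies to every skeleton chain of
$(Z,\La)$.

Second, consider a nonexplosive right process whose compact sets are petite for
some skeleton. If a function $W\ge0$ tending to infinity satisfies the stated
drift inequality for the localized extended generator, then \eqref{erg} holds
\cite[Theorem 6.1]{MT3}. Here the inequality for $\A W$ makes
$\sum_{l\ne k}q_{kl}(z)W(z,l)$ locally bounded. So $M^W$ is a local martingale
by Remark \ref{rem-test}, and the result applies.
\end{proof}

\end{document}
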